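\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title{Full Poissonian Statistics for Analytic Deformations of $\alpha n^\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\alpha,\theta>0$ be arbitrary. We show that for almost every convergent power series $G$ with $G(0)=0$, the sequence $n^\theta(\alpha+G(1/\log n)) \bmod 1$ has Poissonian correlations of all orders and exponentially distributed gaps. Thus Hardy field sequences with fully Poissonian local statistics exist at every polynomial rate of growth. For the gap distribution a much smaller deformation is enough. If $\theta\le1/3$, or if $\alpha$ avoids a null set, then adding $n^{-1+\varepsilon}G(1/\log n)$ to $\alpha n^\theta$ almost surely gives exponential gaps, for any $\varepsilon>0$. The same statement with $\varepsilon=0$ would be equivalent to the conjectured gap law of $\alpha n^\theta$ itself.
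\end{abstract}

\section{Introduction}

Let $(x_n)$ be a real sequence, and write $\langle x\rangle$ for the representative of $x \bmod 1$ in $[-1/2,1/2)$. Given $m\ge2$ and a bounded box $B=I_2\times\dots\times I_m$, we say that a tuple $(n_1,\dots,n_m)$ \emph{fits} $B$ at time $N$ if $N\langle x_{n_j}-x_{n_1}\rangle\in I_j$ for $2\le j\le m$. The sequence has \emph{Poissonian $m$-point correlation} if, for every $B$,
\[
R^{(m)}(N,B):=\frac1N\#\{\text{tuples of distinct }n_1,\dots,n_m\le N\text{ which fit }B\}\longrightarrow\operatorname{vol}(B).
\]
It has \emph{Poissonian local statistics} if the following holds for every finite union $U$ of bounded intervals. When $n$ is drawn uniformly from $[N]:=\{1,\dots,N\}$, the count
\[
Z_U(n):=\#\{n'\le N:\ n'\ne n,\ N\langle x_{n'}-x_n\rangle\in U\}
\]
converges in law to a Poisson variable of mean $|U|$. The case $U=(0,s]$ shows that the proportion of gaps longer than $s/N$ then tends to $e^{-s}$.

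The monomial $\alpha n^\theta$ is expected to have both properties, apart from arithmetic exceptions such as $\sqrt n$. For a fixed $\theta$, the results quoted in Section \ref{ss:history} reach only finitely many orders $m$, and so they do not determine the gap distribution. We obtain all orders at once for
\begin{equation}\label{eq:seq}
x_n=y_n+g(n),\qquad g(t):=t^\kappa\,G\Big(\frac1{\log t}\Big),\qquad G(z):=\sum_{j\ge j_0}a_jz^j .
\end{equation}
Here $j_0\ge1$ is any fixed integer, and the $a_j$ are independent real random variables with densities, such that $G$ almost surely has positive radius of convergence. For instance, they may be uniform on $[-1,1]$. The finitely many $x_n$ which \eqref{eq:seq} leaves undefined are chosen arbitrarily.

\begin{theorem}\label{thm:main}
Let $\alpha,\theta>0$, $y_n=\alpha n^\theta$, $\vartheta:=\min(\theta,1)$ and $-1<\kappa\le\theta$.
\begin{enumerate}
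\item[(i)] If $\kappa\ge\vartheta$, then almost surely $(x_n)$ has Poissonian $m$-point correlation for every $m\ge2$.
\item[(ii)] Almost surely $(x_n)$ has Poissonian local statistics in each of the following cases:
\[
\text{(a) }\theta\le1/3;\qquad\text{(b) }\kappa>\vartheta-1;\qquad\text{(c) $\alpha$ lies outside a null set depending only on $\theta$.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For large $t$ the function $\alpha t^\theta+g(t)$ is analytic and definable in $\R_{\mathrm{an},\exp}$. Hence it lies in a Hardy field \cite{DM}. It equals $\alpha t^\theta(1+O((\log t)^{-j_0}))$. All limits are taken along the full sequence of $N$.
\end{remark}

The theorem does not settle the conjectures about the pure monomial. Each order $m$ uses only finitely many of the $a_j$, but the gap law uses infinitely many. In cases (a) and (c), on the other hand, the range of $\kappa$ cannot be enlarged without deciding the gap law of $\alpha n^\theta$. Indeed, for $\kappa=-1$ we have $g(n)=o(1/n)$, and such a change has no effect on the limiting gap distribution.

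\medskip
\noindent\textbf{A General Criterion:} Part (ii) uses only two-point information about $(y_n)$. Put
\[
P_N(L,w):=\#\{n\ne n'\le N:\ |n-n'|\le L,\ \|y_n-y_{n'}\|\le w\},\qquad w_L:=\frac{1+N^\kappa L}N .
\]
We call $(y_n)$ \emph{$\kappa$-admissible} if there is $c>0$ such that
\begin{align}
\sum_{1\le k\le N^{c-\kappa}}\Big|\sum_{n\in I}e(ky_n)\Big|^2&\ll N^{2-c}&&\text{for all intervals }I\subset(N^{1-c},N],\tag{A1}\\
P_N(L,w_L)&\ll N^{2+o(1)}w_L\,(L/N)^c&&\text{for }1\le L\le N.\tag{A2}
\end{align}
Both conditions persist when $c$ is decreased. If $\kappa>0$, then every sequence is $\kappa$-admissible: for $c<\kappa$ the sum in (A1) is empty, and (A2) follows from $P_N(L,w)\le2NL$.

\begin{theorem}\label{thm:general}
Let $\kappa>-1$ and let $(y_n)$ be $\kappa$-admissible. Then \eqref{eq:seq} almost surely has Poissonian local statistics.
\end{theorem}

\subsection{History}\label{ss:history}

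Our starting point is the theorem of Lutsko and Technau \cite{LT} that $\alpha n^\theta$ has Poissonian $m$-point correlation for all $\alpha>0$ when $\theta<1/(m^2+m-1)$. They conjecture the range $\theta<1/m$. For $m=2$, Lutsko, Sourmelidis and Technau \cite{LST} reached $\theta<14/41$, and Radziwi\l\l\ and Shubin \cite{RSh} reached $\theta<43/117$. In a recent preprint, Hille \cite{Hi} treats the pair correlation of $\alpha n^2$ for $\alpha$ of irrationality exponent below three. The gaps of $\sqrt n$ are not exponential, by Elkies and McMullen \cite{EM}. For other non-integer powers the exponential law is conjectured; see \cite{RT}.

The metric theory goes back to Rudnick and Sarnak \cite{RS}, and Shubin \cite{Sh} gives recent results on pair correlation for random $\theta$. Higher correlations were obtained for almost all large exponents by Technau and Yesha \cite{TY}, and for almost all dilates of $n^d$ by Lutsko, Rome and Technau \cite{LRT}. In both works the exponent has to grow with $m$. All orders are known for $\alpha(\log n)^A$ with $A>1$ \cite{LT2}, and for almost all members of certain families of super-polynomial growth \cite{RZ,ABTY}. We know of no published example of a Hardy field sequence asymptotic to a power of $n$ with exponential gaps.

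Using an infinite-dimensional random family to reach the full Poisson law is an idea of Sinai \cite{Si} and Major \cite{Ma}, who counted lattice points near random curves of low regularity. Their curves carry fresh randomness in each short arc, whereas $g$ is determined by its restriction to any interval. Our substitute is an elementary form of Berman's local nondeterminism \cite{Be}. Like the repulsion principles of \cite{TY,LT}, it comes from a Vandermonde structure.

\subsection{Plan of Paper}

After Section \ref{s:prelim} reduces matters to finitely many Gaussian coefficients, the argument has three steps.

\medskip\noindent\underline{Step 1:} We change a small proportion of the points $(n,y_n)$, so that they become evenly distributed at a scale well below the size of $g$ (Section \ref{s:complete}).

\medskip\noindent\underline{Step 2:} We build tuples one point at a time. Given the earlier points, the next one has a Gaussian law. Its target of length $\asymp1/N$ can therefore be exchanged for a much wider one, and Step 1 counts the visits to the wider target. This gives Poissonian correlations up to order $m$ once $O(N^{1-\eta/2})$ indices are discarded (Section \ref{s:main}).

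\medskip\noindent\underline{Step 3:} For Theorem \ref{thm:main}(i) the discarded indices have to be restored. A multi-scale argument shows that almost surely arcs of length $1/N$ hold only $O(N^\delta)$ points, which is enough (Section \ref{s:cluster}).

\medskip\noindent Section \ref{s:adm} checks admissibility for monomials, and Section \ref{s:proofs} completes the proofs.

\medskip
\noindent\textbf{Notation:} We put $e(x):=e^{2\pi ix}$ and $\|x\|:=|\langle x\rangle|$. An \emph{arc} is an interval of $\R/\Z$, and a real number lies in an arc if its class does. A quantity is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$. Implied constants may depend on all fixed parameters, and $N$ is large.

\section{Preliminaries}\label{s:prelim}

Propositions \ref{prop:main} and \ref{prop:cluster} below each involve a fixed integer $J$. We condition on all coefficients other than $\xi_j:=a_{j_0+j}$, $0\le j<J$. By Fubini's theorem it is enough to prove these propositions for Lebesgue almost every $\xi\in\R^J$. We may therefore assume, and do, that the $\xi_j$ are independent standard Gaussians and that the other coefficients are fixed.

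Let $\Omega_N$ be the event $\max_j|\xi_j|\le(\log N)^{3/4}$. Its complement has negligible probability. Since $j_0\ge1$, on $\Omega_N$ we have
\begin{equation}\label{eq:gprime}
g'(t)=o(t^{\kappa-1})\qquad\text{uniformly for }\sqrt N\le t\le N .
\end{equation}

\begin{lemma}\label{lem:lnd}
Let $r<J$ and $t,t_1,\dots,t_r\in[\sqrt N,N]$. Given $g(t_1),\dots,g(t_r)$, the variable $g(t)$ is Gaussian with standard deviation
\[
\sigma\gg t^\kappa(\log N)^{-j_0-2r}\prod_{i\le r}\frac{|t-t_i|}N .
\]
\end{lemma}

\begin{proof}
Put $z=1/\log t$ and $z_i=1/\log t_i$. Let $v\in\R^J$ be the coefficient vector of $\prod_i(X-z_i)$, so that $|v|\le2^r$. The component of $\xi$ along $v$ is a standard Gaussian, independent of the orthogonal component. It does not affect any $g(t_i)$, and it enters $g(t)$ with the coefficient $t^\kappa z^{j_0}\prod_i(z-z_i)/|v|$. Finally, $|z-z_i|\ge|t-t_i|/(N\log^2N)$.
\end{proof}

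\begin{lemma}[Widening a target]\label{lem:widen}
Let $Y$ be Gaussian with standard deviation $\sigma$, let $A$ be an arc of length $a$, and let $a\le w\le1$.
\begin{enumerate}
\item[(a)] If $w\le\sigma$ and $A'$ is the $w$-neighbourhood of $A$, then $\PP(Y\in A)\ll(a/w)\,\PP(Y\in A')$.
\item[(b)] If $w\le\sigma N^{-2\eta}$ for a fixed $\eta>0$, and $A'\supset A$ is an arc of length $w$, then up to a negligible error
\[
\PP(Y\in A)=\frac aw\,(1+O(N^{-\eta}))\,\PP(Y\in A').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the interval of length $w\le\sigma$ which starts at $x\in\R$ and runs towards the mean, the density of $Y$ is at least $e^{-1/2}$ times its value at $x$. Integrating over the lifts of $A$ gives (a). For (b), the lifts of $A'$ farther than $\sigma\log N$ from the mean have negligible total mass. On each of the other lifts, the logarithm of the density varies by $O(w\log N/\sigma)$.
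\end{proof}

We also use two classical tools. The first is van der Corput's estimate (see \cite[Ch.~2]{Kr}): if $\psi(x):=x-\lfloor x\rfloor-1/2$, and $F$ is a $C^2$ function with $|F''|\asymp\Delta$ on an interval of length at most $X$, where $X\ge1$, then over that interval
\begin{equation}\label{eq:vdc}
\sum_n\psi(F(n))\ll X\Delta^{1/3}+\Delta^{-1/2}.
\end{equation}
The second is Selberg's construction \cite[Ch.~1]{Mo}. The indicator of an arc of length $a$ has a majorant and a minorant which are trigonometric polynomials of degree $K$, with constant terms $a\pm1/(K+1)$ and all other coefficients $O(a+1/K)$.

\section{Completing the Sequence}\label{s:complete}

In this section and the next, $(y_n)$ is $\kappa$-admissible with a constant $c<\min(1,1+\kappa)$, and $m\ge2$ and $J\ge2m$ are fixed. Set
\[
\lambda:=c/10,\qquad\zeta:=\lambda/10,\qquad\gamma:=c\zeta/8,
\]
and let $\eta>0$ be sufficiently small in terms of $m,\kappa,\gamma$. Exponents written $O(\eta)$ have constants depending only on $m$ and $\kappa$. In particular $\eta$ does not depend on $J$. Put
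\[
D:=N^{1-\eta},\qquad T:=(D,N],\qquad\tau:=\min(1,N^{\kappa-2\zeta}).
\]
For a point $p=(t_p,y_p)\in T\times\R/\Z$ we write $x_p:=y_p+g(t_p)$. The points $(n,y_n)$ are called \emph{genuine}.

\begin{lemma}\label{lem:model}
There is a non-random family $\cP$ of points of $T\times\R/\Z$ with the following properties.
\begin{enumerate}
\item[(P1)] It consists of all but $O(N^{1-\eta})$ of the genuine points with $n\le N$, and of $O(N^{1-\eta})$ auxiliary points. An interval of length $L$ contains $t_p$ for $O(L+1)$ points $p\in\cP$.
\item[(P2)] On $\Omega_N$, for every interval $I\subset T$ and every arc $A$ of length $\tau$,
\[
\#\{p\in\cP:\ t_p\in I,\ x_p\in A\}=\tau|I|+O(\tau N^{1-\eta}).
\]
\item[(P3)] For $1\le L\le N^{1-\zeta/2}$, the product of an interval of length $L$ and an arc of length at most $w_L$ contains $O(1+N^{\kappa-2\gamma}L)$ points of $\cP$.
\end{enumerate}
\end{lemma}

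\begin{proof}
\emph{Pruning.} Start from the genuine points with $n\in T$. For each power of two $L$ with $1\le L\le2N^{1-\zeta/2}$, delete those $n$ for which more than $N^{\kappa-2\gamma}L$ other indices $n'\le N$ satisfy $|n-n'|\le L$ and $\|y_n-y_{n'}\|\le w_L$. By (A2), the number of deletions for a given $L$ is at most
\[
\frac{P_N(L,w_L)}{\max(1,N^{\kappa-2\gamma}L)}\ll N^{1+2\gamma-c\zeta/2+o(1)}=N^{1-2\gamma+o(1)}.
\]
The remaining points satisfy (P3).

\emph{Cells.} Cut $T$ into blocks of equal length $b\asymp N^{1-\lambda}$, and cut the circle into $Q:=\lceil N^{\lambda-\kappa}\rceil$ equal arcs. A cell is the product of a block and one of these arcs. Its area is $b/Q\gg N^{8\lambda}$. Fix a block $I$, and let $\nu_1,\dots,\nu_Q$ be the numbers of genuine points in its cells before pruning.

Suppose $Q\ge2$. Then $K:=\lceil QN^\eta\rceil\le N^{c-\kappa}$, and Selberg's polynomials give
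\[
|\nu_a-b/Q|\ll\frac bK+\frac1Q+\sum_\pm\Big|\sum_{0<|k|\le K}c_k^\pm\,e(-ka/Q)\sum_{n\in I}e(ky_n)\Big|,\qquad c_k^\pm\ll\frac1Q .
\]
By orthogonality modulo $Q$, the Cauchy--Schwarz inequality and (A1), the squares of the last term sum over $a$ to $O(KQ^{-2}N^{2-c})$. Hence
\[
\sum_{a\le Q}|\nu_a-b/Q|\ll bN^{-\eta}+N^{1-c/2+\eta}.
\]
This is trivially true for $Q=1$. Summed over the $O(N^\lambda)$ blocks, it is $O(N^{1-\eta})$.

\emph{Balancing.} We draw auxiliary points from the set $\{(j/2,\,j\sqrt2):j\in\Z\}$. Since $\sqrt2$ is badly approximable, an $L\times w$ rectangle contains $O(1+Lw)$ of them, and a cell contains $2b/Q+O(\log N)$ of them \cite[Ch.~2]{KN}. For $L\le N^{1-\zeta/2}$ we have $Lw_L\le1+N^{\kappa-\zeta/2}L$, so this set also satisfies (P3). Now delete genuine points, or insert auxiliary ones, until each cell holds exactly $\lfloor b/Q\rfloor$ points. This takes $O(N^{1-\eta})$ changes, and so (P1) and (P3) hold.

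Property (P2) is clear if $\tau=1$. Otherwise, by \eqref{eq:gprime}, on $\Omega_N$ the function $g$ varies by at most $N^{\kappa-\lambda+O(\eta)}$ on a block. Both this quantity and $1/Q$ are at most $\tau N^{-\eta}$. So each block holds $\tau b(1+O(N^{-\eta}))$ points with $x_p\in A$. The two blocks at the ends of $I$ contribute $O(\tau b)$.
\end{proof}

\section{Extracting the Main Term}\label{s:main}

Let $S\subset\cP$ with $0<|S|<2m$. For $q\in\cP$ put $d(q):=\min_{p\in S}|t_q-t_p|$. We call $q$ \emph{allowed} if at most one $p\in S$ has $|t_q-t_p|<D/2$. By Lemma \ref{lem:lnd}, for allowed $q$ the standard deviation of $g(t_q)$ given $(g(t_p))_{p\in S}$ satisfies
\begin{equation}\label{eq:sigma}
\sigma\ge N^{\kappa-1-O(\eta)}\,d(q).
\end{equation}

\begin{lemma}[Adding one point]\label{lem:step}
Fix $\ell>0$. Let $\Phi\in[0,1]$ be a random variable and $A$ a random arc of length $\ell/N$, both determined by $(g(t_p))_{p\in S}$. Then, up to negligible errors,
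\begin{align}
\sum_{q:\ d(q)\ge D}\E\big(\Phi\,\one(x_q\in A)\big)&=(\ell+O(N^{-\eta}))\,\E\Phi,\label{eq:far}\\
\sum_{q\text{ allowed}}\E\big(\Phi\,\one(x_q\in A)\big)&\ll(\log N)\,\E\Phi.\label{eq:all}
\end{align}
\end{lemma}

\begin{proof}
Let $A'$ be the arc of length $\tau$ concentric with $A$. If $q$ is allowed and $d(q)\ge N^{1-\zeta}$, then $\sigma\ge\tau N^{\zeta/2}$. Applying Lemma \ref{lem:widen}(b) conditionally on $(g(t_p))_{p\in S}$ gives, up to a negligible error,
\begin{equation}\label{eq:swap}
\E\big(\Phi\,\one(x_q\in A)\big)=\frac{\ell+O(N^{-\eta})}{N\tau}\,\E\big(\Phi\,\one(x_q\in A')\big).
\end{equation}
We sum over $q$ inside the expectation on the right, and use (P2) on $\Omega_N$. The condition $d(q)\ge D$ describes $O(1)$ intervals of total length $N+O(D)$, so \eqref{eq:far} follows. In the same way, the allowed $q$ with $d(q)\ge N^{1-\zeta}$ contribute $O(\E\Phi)$ to \eqref{eq:all}.

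There are $O(1)$ points with $d(q)<1$. It remains to show that the allowed $q$ with $L\le d(q)<2L$ contribute $O(\E\Phi)$ whenever $1\le L\le N^{1-\zeta}$. For these points
\begin{equation}\label{eq:sigmaL}
\sigma\ge\sigma_L:=N^{\kappa-1-\gamma}L .
\end{equation}
If $\sigma_L\ge1$, then each of the $O(L)$ points lies in $A$ with conditional probability $O(1/N)$, by Lemma \ref{lem:widen}(a). Otherwise let $A''$ be the $w$-neighbourhood of $A$, where $w:=\max(\sigma_L,\ell/N)$. By the same lemma, or trivially if $w=\ell/N$,
\[
\E\big(\Phi\,\one(x_q\in A)\big)\ll\frac1{Nw}\,\E\big(\Phi\,\one(x_q\in A'')\big).
\]
Put $L':=N^\gamma L\le N^{1-\zeta/2}$, and fix $p\in S$. On $\Omega_N$, the conditions $|t_q-t_p|<2L$ and $x_q\in A''$ confine $y_q$ to an arc of length $O(w+N^{\kappa-1+O(\eta)}L)=O(w_{L'})$. By (P3) they hold for $O(1+N^{\kappa-\gamma}L)=O(Nw)$ points, as required.
\end{proof}

Fix $C\ge1$. Two distinct genuine points $p,q\in\cP$ form a \emph{bad pair} if $|t_p-t_q|<D$ and $\|x_p-x_q\|\le2C/N$.

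\begin{lemma}\label{lem:bad}
The expected number of bad pairs is $O(N^{1-\eta})$.
\end{lemma}

\begin{proof}
Take $S=\{p\}$. By \eqref{eq:swap} and (P2), the points with $N^{1-\zeta}\le d(q)<D$ contribute $O(N^{-\eta})$ for each $p$.

Now consider the pairs with $L\le|t_p-t_q|<2L$, where $1\le L\le N^{1-\zeta}$. If $\sigma_L\ge1$, then each of these $O(NL)$ pairs is bad with probability $O(1/N)$. Otherwise put $L':=N^\gamma\max(L,N^{-\kappa})\le N^{1-\zeta/2}$. On $\Omega_N$, only pairs with $\|y_p-y_q\|\le w_{L'}$ can be bad. By \eqref{eq:sigmaL} and Lemma \ref{lem:widen}(a), each of them is bad with probability $O(1/\max(1,N\sigma_L))$. By (A2) they contribute
\[
\ll N^{1+o(1)}\Big(\frac{L'}N\Big)^c\,\frac{N^\gamma\max(1,N^\kappa L)}{\max(1,N^{\kappa-\gamma}L)}\ll N^{1-2\gamma+o(1)}.
\]
Summing over dyadic $L$ finishes the proof.
\end{proof}

Let $\cN:=\{\lceil e^{\sqrt i}\rceil:i\ge1\}$. Ratios of consecutive elements of $\cN$ tend to $1$, and $\sum_{N\in\cN}N^{-\varepsilon}<\infty$ for every $\varepsilon>0$.

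\begin{proposition}\label{prop:main}
Almost surely, for all large $N\in\cN$ there is a set $\cA_N\subset[N]$ with $|\cA_N|=N-O(N^{1-\eta/2})$ which has the following property. For $2\le k\le m$ and every box $B\subset[-C,C]^{k-1}$ of positive volume with rational vertices, the number of $k$-tuples of distinct elements of $\cA_N$ which fit $B$ is $(\operatorname{vol}(B)+o(1))N$.
\end{proposition}

\begin{proof}
Call a tuple from $\cP$ \emph{separated} if its values $t_p$ are pairwise at least $D$ apart. Let $X$ be the number of separated $k$-tuples which fit $B$. There are $N+O(N^{1-\eta})$ choices for the first point. Adding the others by \eqref{eq:far} gives
\[
\E X=N\big(\operatorname{vol}(B)+O(N^{-\eta})\big).
\]
The square $X^2$ counts pairs of tuples. The pairs whose union is a separated $2k$-tuple contribute $N^2(\operatorname{vol}(B)^2+O(N^{-\eta}))$ to $\E X^2$. This is the same computation, with $N+O(D)$ choices for the first point of the second tuple.

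In any other pair, some point $q$ of the second tuple has $t_q$ within $D$ of the first tuple. Choose the first tuple as before, and then choose $q$ in $O(D)$ ways. The remaining points $q'$ have $\|x_{q'}-x_q\|\le2C/N$. Each of them is allowed with respect to the points chosen before it, because both tuples are separated. By \eqref{eq:all}, these pairs contribute $O(ND(\log N)^{k-1})$. Therefore
\[
\operatorname{Var}X\ll N^{2-\eta}(\log N)^m .
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $X/N\to\operatorname{vol}(B)$ almost surely along $\cN$.

Let $\cA_N$ consist of the indices of those genuine points of $\cP$ which lie in no bad pair. Any tuple of distinct elements of $\cA_N$ which fits $B$ is separated, and so it is counted by $X$. Every other tuple counted by $X$ contains an auxiliary point or a member of a bad pair. Start from that auxiliary point or that bad pair, and add the other points of the tuple. They are again allowed. By (P1), Lemma \ref{lem:bad} and \eqref{eq:all}, the expected number of such tuples is $O(N^{1-\eta}(\log N)^m)$. Also $\E(N-|\cA_N|)\ll N^{1-\eta}$. By Markov's inequality and the Borel--Cantelli lemma, both counts are almost surely $O(N^{1-\eta/2})$ along $\cN$.
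\end{proof}

\section{Bounding the Clusters}\label{s:cluster}

\begin{proposition}\label{prop:cluster}
Let $y_n=\alpha n^\theta$ and $\vartheta\le\kappa\le\theta$. Let $0<\delta<1$ and $J\ge k:=\lceil1/\delta\rceil+1$. Then almost surely every arc of length $1/N$ contains $O(N^\delta)$ of the points $x_1,\dots,x_N$.
\end{proposition}

\begin{proof}
By a dyadic decomposition it is enough to treat powers of two $N$, indices in $(N/2,N]$, and the $N$ arcs $A=[a/N,(a+1)/N)$. Suppose that such an arc contains $x_n$ for a set $S$ of at least $N^\delta$ indices. We show that this has probability $O(N^{-\delta/2})$, and the Borel--Cantelli lemma then applies.

Put $H:=N^\vartheta$. On $\Omega_N$, for an interval $I\subset(N/2,N]$ of length $\rho N$ and an arc $A'$ of length $O(H/N)$, we have
\begin{equation}\label{eq:turns}
\#\{n\in I:\ x_n\in A'\}\ll H\rho+1 .
\end{equation}
This is trivial if $\theta\ge1$. If $\theta<1$, then $x_{n+1}-x_n\asymp H/N$ by \eqref{eq:gprime}. So the sequence makes $O(H\rho+1)$ turns around the circle, and visits $A'$ a bounded number of times in each.

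\emph{Choosing a scale.} Let $\nu:=\delta/(4k^2)$, and let $R$ be the power of two in $[N^\nu,2N^\nu)$. Start with the interval $(N/2,N]$ and cut the current interval into $R$ equal parts. If some part holds at least $1/(6k)$ of the current elements of $S$, pass to that part and repeat. After $i\le1/\nu$ steps the current interval holds $\gg N^\delta$ integers, while its length is at most $N^{1-i\nu}$. Hence the process stops before step $\lfloor1/\nu\rfloor$.

It stops at an interval $I$ of some length $\rho N$, which holds $V\gg N^\delta$ elements of $S$, with fewer than $V/(6k)$ in each part. On $\Omega_N$ we have $\rho\ge1/H$, by \eqref{eq:turns}. For $j\le k$, let $W_j(I,A)$ count the $j$-tuples of indices in $I$ which are pairwise at least $\rho N/R$ apart and have all their $x_n$ in $A$. Each chosen index excludes at most three parts, so
\begin{equation}\label{eq:Wlow}
W_j(I,A)\ge(V/2)^j\gg N^{j\delta}\qquad(1\le j\le k).
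\end{equation}

\emph{The first moment.} Now fix $A$ and an interval $I$ with $\rho\ge1/H$. Suppose that $i<k$ indices of a tuple have been chosen. As $N^\kappa\ge H$, Lemma \ref{lem:lnd} shows that the next value has conditional standard deviation at least $H\rho^iN^{-2k\nu}$. Apply Lemma \ref{lem:widen}(a) with $w=\min(H/N,\,H\rho^iN^{-2k\nu})$, and then \eqref{eq:turns}. Up to a negligible error, summing over the next index multiplies the expectation by
\[
O\Big(\frac{H\rho}{Nw}\Big)=O\Big(\rho N^{2k\nu}\max\Big(1,\frac1{N\rho^i}\Big)\Big).
\]
If $w<1/N$, this follows from \eqref{eq:turns} alone. Note that $2k^2\nu=\delta/2$.

If $N\rho^{k-1}\ge1$, we take $j=k$ and obtain $\E W_k\ll\rho N^{\delta/2}$. Otherwise we take the least $j\le k$ with $N\rho^{j-1}<1$, and obtain
\[
\E W_j\ll\frac{\rho^jN^{\delta/2}}{N\rho^{j-1}}=\rho N^{-1+\delta/2}.
\]
Since $k\delta\ge1+\delta$, in both cases \eqref{eq:Wlow} has probability $O(\rho N^{-1-\delta/2})$. There are $N$ arcs, $O(1)$ possible values of $\rho$, and $O(1/\rho)$ possible intervals $I$ for each value. A union bound completes the proof.
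\end{proof}

\section{Admissibility of Monomials}\label{s:adm}

\begin{lemma}\label{lem:adm}
In each case of Theorem \ref{thm:main}(ii), the sequence $y_n=\alpha n^\theta$ is $\kappa$-admissible.
\end{lemma}

\begin{proof}
We may assume $-1<\kappa\le0$. We take $c$ small in terms of $\theta$ and $\kappa$, and write
\[
f(t):=\alpha t^\theta,\qquad K:=N^{c-\kappa},\qquad S_I(k):=\sum_{n\in I}e(kf(n)).
\]
In (A2) we may assume that $w=w_L\le1/4$, since $P_N(L,w)\le2NL$. For $n\ne n'\le N$ we have $|f(n)-f(n')|\gg|n-n'|N^{\vartheta-1}$. So $O(N^{2-\vartheta}w)$ pairs satisfy $|f(n)-f(n')|\ll w$. This is acceptable in (A2), because $L/N\ge1/N$. What remains for (A2) is to count the pairs $n<n'\le\min(n+L,N)$ with
\begin{equation}\label{eq:d}
|f(n')-f(n)-d|\le w\qquad\text{for some integer }d\ge1 .
\end{equation}

\emph{Case (b).} Here $\theta<1$ and $\kappa>\theta-1$. For $k\le K$ we have $kf'=o(1)$ on $(N^{1-c},N]$. The Kusmin--Landau inequality gives $S_I(k)\ll N^{1-\theta}/k$, and (A1) follows. In \eqref{eq:d}, each $n$ admits $O(Ln^{\theta-1})$ values of $d$, and each of these admits $O(1+wN^{1-\theta})$ values of $n'$. The total is $O(LN^\theta+NLw)$. As $LN^\theta\le N^2w_LN^{\theta-1-\kappa}$, this gives (A2).

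\emph{Case (c).} Let $\alpha$ range over a compact subinterval of $(0,\infty)$. A given pair satisfies \eqref{eq:d} on a set of $\alpha$ of measure $O(w)$. Moreover,
\[
\int|S_I(k)|^2\,d\alpha\ll(|I|+1)\big(1+k^{-1}N^{1-\vartheta}\log N\big).
\]
Sum the last bound over $k$ and over all dyadic subintervals of $[1,N]$, and recall that any interval is a union of $O(\log N)$ of them. Then apply Markov's inequality and the Borel--Cantelli lemma to dyadic values of $N,L,w,K$. By monotonicity, almost every $\alpha$ satisfies
\[
P_N(L,w)\ll N^{o(1)}(NLw+N^{2-\vartheta}w),\qquad\sum_{1\le k\le K}|S_I(k)|^2\ll N^{o(1)}(NK+N^{2-\vartheta})
\]
for all $L,K\le N$, all $w\ge1/N$ and all $I\subset[1,N]$. These bounds give (A1) and (A2) for every $\kappa\in(-1,0]$.

\emph{Case (a).} For $1/2\le u\ll N^\theta$ put $F_u(t):=(t^\theta+u/\alpha)^{1/\theta}$, so that $f(F_u(t))=f(t)+u$. On a range $X\le t\le2X\ll N$ we have $F_u\asymp M$ for some $M$ with $X\ll M\ll N$ and $u\ll M^\theta$. On this range
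\[
|F_u''(t)|=(1-\theta)\,\frac u\alpha\,t^{\theta-2}F_u(t)^{1-2\theta}\asymp\Delta:=uX^{\theta-2}M^{1-2\theta}.
\]
We have $X^3\Delta\ll M^2$ and $\Delta^{-1}\ll M^{1+\theta}\ll N^{4/3}$. So \eqref{eq:vdc} gives, over any subinterval of $[1,N]$,
\begin{equation}\label{eq:saw}
\sum_n\psi(F_u(n))\ll N^{2/3}\log N .
\end{equation}
In \eqref{eq:d} we have $d\ll L^\theta$ and $F_{d-2w}(n)<n'\le F_{d+2w}(n)$. By \eqref{eq:saw}, the number of pairs is
\[
\ll L^\theta\big(wN^{2-\theta}+N^{2/3}\log N\big)\ll(L/N)^\theta N^2w\log N,
\]
since $\theta\le1/3$ and $w\ge1/N$. This proves (A2).

For (A1) we may give $I$ half-integer endpoints. Put $h:=1/(4K)$ and $\Lambda(x):=\max(0,1-|x|/h)$. Then $0\le\widehat\Lambda\le h$, and $\widehat\Lambda(k)\gg h$ for $|k|\le K$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{k\in\Z}\widehat\Lambda(k)\Big(|S_I(k)|^2-\Big|\int_Ie(kf(t))\,dt\Big|^2\Big)=\sum_{d\in\Z}E_d,
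\end{equation}
where
\[
E_d:=\sum_{n,n'\in I}\Lambda(f(n')-f(n)-d)-\iint_{I^2}\Lambda(f(t')-f(t)-d)\,dt\,dt'.
\]
We have $E_0\ll N+hN^{2-\theta}$ and $E_{-d}=E_d$, and $E_d=0$ unless $|d|\ll N^\theta$.

Let $d\ge1$. The function $\Lambda$ is an average of indicators of intervals $(-v,v]$ with $v\le h$. So it is enough to compare the number of integer points in $\{(t,t')\in I^2:t'\le F_u(t)\}$ with the area of this region, for $|u-d|\le h$. Let $\ell(t):=|I\cap(-\infty,F_u(t)]|$. The column above $n$ holds $\ell(n)-\psi(F_u(n))$ integer points if $F_u(n)\in I$, and $\ell(n)$ otherwise. The function $\ell$ is concave on $I$ with $0\le\ell'\ll N^c$, so the midpoint rule gives $\sum_{n\in I}\ell(n)=\int_I\ell+O(N^c)$. Together with \eqref{eq:saw}, this shows $E_d\ll N^{2/3}\log N$.

On the left of \eqref{eq:poisson} the term $k=0$ vanishes, and for $k\ne0$ the integral is $O(N^{1-\theta}/|k|)$. Therefore
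\[
\sum_{1\le k\le K}|S_I(k)|^2\ll KN\log N+N^{2-\theta},
\]
which gives (A1) once $2c<1+\kappa$ and $c\le\theta$.
\end{proof}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:main}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By the reduction in Section \ref{s:prelim}, almost surely the conclusion of Proposition \ref{prop:main} holds for all integers $m$ and $C$. Fix such a realisation, a set $U$, and an integer $C$ with $U\subset(-C/3,C/3)$.

Given $m$ and $N$, let $N'$ be the largest element of $\cN$ not exceeding $N$, and put $\cA:=\cA_{N'}$. Then $N'/N\to1$ and $|\cA|=N-o(N)$. For $n\in\cA$, define $Z'_U(n)$ like $Z_U(n)$, but counting only $n'\in\cA$. Approximating boxes from inside and outside by rational ones, we see that the $r$-th factorial moment of $Z'_U$ tends to $|U|^r$ for $r\le m-1$. By the Bonferroni inequalities, for $j<m-1$,
\begin{equation}\label{eq:bonf}
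\limsup_{N\to\infty}\Big|\frac{\#\{n\in\cA:Z'_U(n)=j\}}N-e^{-|U|}\frac{|U|^j}{j!}\Big|\le\frac{|U|^{m-1}}{j!\,(m-1-j)!}.
\end{equation}

If $Z_U(n)\ne Z'_U(n)$, then $\|x_n-x_{n'}\|\le C/(3N)$ for some $n'\in[N]\setminus\cA$. Fix $V\ge1$. By the case $k=2$ of Proposition \ref{prop:main}, only $O(N/V)$ indices $n\in\cA$ have more than $V$ other points from $\cA$ within $2C/(3N)$ of $x_n$. Among the remaining $n$, each $n'$ accounts for at most $V+1$. Since $V$ is arbitrary, $Z_U=Z'_U$ for all but $o(N)$ indices. So \eqref{eq:bonf} holds with $Z_U$ and $[N]$ in place of $Z'_U$ and $\cA$. Letting $m\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) follows from Theorem \ref{thm:general} and Lemma \ref{lem:adm}.

In part (i) we have $\kappa>0$, so $(y_n)$ is $\kappa$-admissible. Fix $m$ and $C$, take $\eta$ as in Section \ref{s:complete}, and put $\delta:=\eta/(4m)$. Choose $J$ large enough for both Propositions \ref{prop:main} and \ref{prop:cluster}. Let $B\subset[-C,C]^{m-1}$ be a rational box of positive volume. Almost surely, for $N\in\cN$, the number of tuples which fit $B$ and have an index outside $\cA_N$ is
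\[
\ll N^{1-\eta/2}N^{(m-1)\delta}\ll N^{1-\eta/4}.
\]
Hence $R^{(m)}(N,B)\to\operatorname{vol}(B)$ along $\cN$. For general $N$ and $B$, we bound $R^{(m)}(N,B)$ from below and above by using the neighbouring elements of $\cN$ together with slightly smaller and larger rational boxes. This gives convergence along all $N$. Taking the intersection over $m$ and $C$ completes the proof.
\end{proof}

\end{document}
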